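\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\renewcommand{\S}{\Sigma}
\newcommand{\mB}{\mathfrak{m}_B}
\newcommand{\mH}{\mathfrak{m}_H}
\newcommand{\mc}{\mathfrak{m}_{\mathrm{conf}}}
\newcommand{\ma}{\mathfrak{m}_{\mathrm{area}}}
\newcommand{\Mc}{M_{\mathrm{conf}}}
\newcommand{\Ma}{M_{\mathrm{area}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hn}{\widehat\nabla}
\DeclareMathOperator{\av}{av}
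\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The hyperbolic Bartnik mass of large surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperbolic Bartnik mass of a surface is the least mass of an asymptotically hyperbolic manifold with scalar curvature at least $-6$ which has the surface as its outer-minimising boundary. We compute it to leading order for large spheres of arbitrary shape, and find two different answers. When the mass is small compared with the area radius, it is the Lorentzian length of a mass vector defined by uniformisation. In particular, the Bartnik masses of large coordinate spheres converge to the total mass. When the mass is large compared with the area times its logarithm, it is an $L^{2/3}$ norm of the Hawking mass aspect and does not see the conformal structure. For constant mean curvature (CMC) data it is then asymptotic to the hyperbolic Hawking mass, however far from round the metric is.

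As a consequence, a static vacuum extension with convex, almost round boundary and curvature uniformly close to $-1$ can exceed the Bartnik mass of its boundary by an arbitrarily large factor.
\end{abstract}

\maketitle

\section{Introduction}\label{SIntro}

Cabrera Pacheco, Cederbaum and McCormick \cite{CCM} carried Bartnik's quasi-local mass \cite{B89} over to a negative cosmological constant. It is a function of \emph{Bartnik data} $(\S,g,H)$, which here means a Riemannian $2$-sphere together with a smooth positive function. The \emph{hyperbolic Bartnik mass} $\mB(\S,g,H)$ is the infimum of the total mass over asymptotically hyperbolic $3$-manifolds with scalar curvature at least $-6$ whose boundary has metric $g$ and mean curvature $H$. A non-degeneracy condition is needed, and we follow Bray \cite{Bray} in asking that the boundary be outer-minimising.

Building on the collars of Mantoulidis and Schoen \cite{MS} and of \cite{CCMM}, it is shown in \cite{CCM} that the Bartnik mass of CMC data is at most the hyperbolic Hawking mass $\mH$ plus an error, which is small when $H$ is small or $g$ is almost round. Further estimates of this kind are due to Miao, Wang and Xie \cite{MWX}. Lower bounds are harder to come by. In the asymptotically flat case they follow from inverse mean curvature flow \cite{HI}, but Neves \cite{Neves} showed that this argument breaks down at a hyperbolic end. A recent preprint \cite{O} proves the asymptotically hyperbolic Penrose inequality, so that the bound of \cite{CCM} for minimal surfaces is sharp. This leaves open the value of $\mB$ when $H>0$.

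Here we determine this value, to leading order, for large surfaces. Let $K$ be the Gaussian curvature of $g$ and define the \emph{Hawking mass aspect}
\begin{align}\label{eq-omega}
\omega:=1+K-\frac{H^2}{4},\qquad\text{so that}\qquad \mH=\sqrt{\frac{|\S|_g}{16\pi}}\;\frac1{4\pi}\int_\S\omega\,d\sigma_g .
\end{align}
Write $g=\rho^2g_*$, where $g_*$ is the metric of the unit sphere $\bS^2\subset\R^3$, and set
\begin{gather*}
(E,P):=\frac1{8\pi}\int_{\bS^2}\omega\rho^3\,(1,x)\,d\sigma_*,\\
\mc:=\sqrt{E^2-|P|^2},\qquad \ma:=\frac12\left(\frac1{4\pi}\int_\S\omega^{2/3}\,d\sigma_g\right)^{3/2}.
\end{gather*}
These are defined when $E>|P|$ and when $\omega>0$, respectively. Both are minima of
\begin{align}\label{eq-functional}
\frac1{8\pi}\int_{\bS^2}\omega\rho^3J_\Phi^{-1/2}\,d\sigma_*,
\end{align}
where $J_\Phi$ is the Jacobian of a map $\Phi\colon\bS^2\to\bS^2$. For $\mc$ one minimises over M\"obius transformations, and for $\ma$ over all diffeomorphisms. Thus $\ma\le\mc$, and the inequality is usually strict.

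Our main results are the three theorems below. Their precise forms are Corollaries \ref{coro-small} and \ref{coro-fixed} and Theorem \ref{thm-static}.

\begin{thm}\label{main1}
Let $g$ be any metric on $\S\cong\bS^2$ and let $H\colon\S\to(0,2)$ be any smooth function. Then
\begin{align*}
\lim_{r\to\infty}\frac{\mB(\S,r^2g,H)}{r^3}=\frac12\left(\frac1{4\pi}\int_\S\Big(1-\frac{H^2}{4}\Big)^{2/3}d\sigma_g\right)^{3/2}.
\end{align*}
In particular, if $H$ is constant, then $\mB(\S,r^2g,H)/\mH(\S,r^2g,H)\to1$.
\end{thm}

\begin{remark}
For non-round $g$, the error in \cite{CCM} is of the same order $r^3$ as the mass. If $H$ is not constant, the ratio $\mB/\mH$ has a limit less than $1$. The proof also shows that Bartnik's mass and Bray's inner mass agree to leading order; see Remark \ref{rem-inner}.
\end{remark}

Large spheres in a fixed asymptotically hyperbolic manifold have $H\to2$, so we also let $\omega$ tend to zero. The answer depends on the rate.

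\begin{thm}\label{main2}
Consider Bartnik data $(\S,r_k^2\hat g_k,H_k)$ with $r_k\to\infty$, where $\hat g_k$ converges smoothly to a metric. Suppose that $\omega_k/\veps_k$ converges uniformly to a smooth positive function, for some positive numbers $\veps_k\to0$.
\begin{enumerate}[(i)]
\item If $r_k^{-4}\ll\veps_k\ll r_k^{-2}$, then $\mB/\mc\to1$.
\item If $\veps_k\gg r_k^{-1}\log r_k$, then $\mB/\ma\to1$.
\end{enumerate}
\end{thm}

\begin{remark}
In (i) the mass aspect may change sign, provided that the limiting mass vector is future timelike. The case $\veps_k=r_k^{-3}$ then shows that the Bartnik masses of coordinate spheres converge to the total mass (Corollary \ref{coro-exhaust}). This is the hyperbolic counterpart, for such spheres, of the exhaustion property proved by Huisken and Ilmanen \cite{HI}. For the Brown--York type mass vector of \cite{WY,ST}, the corresponding limit was found by Kwong and Tam \cite{KT}.
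\end{remark}

Bartnik \cite{B89,B02} conjectured that his infimum is attained by a static vacuum extension, and that static vacuum extensions are unique. In the asymptotically flat case, Anderson and Jauregui \cite{AJ} found non-embedded flat balls without a minimiser, while An and Huang \cite{AH} proved that static extensions close to a Euclidean exterior region are local minimisers. In the hyperbolic case the two conjectures cannot both hold, even for convex and almost round data.

\begin{thm}\label{main3}
For every $\delta>0$ there is a static vacuum asymptotically hyperbolic manifold $(M,\gamma)$ of mass $m>0$, foliated from its boundary by strictly convex spheres and with all sectional curvatures within $\delta$ of $-1$, whose boundary data satisfy $\mB<\delta m$.
\end{thm}

The formula $\ma$ comes from the following mechanism. A collar in which the metric changes conformally costs almost no mass, and such collars give the bound $\mc$. Changing the conformal structure is expensive where $H$ is of order one. Where $H$ is almost zero it is free, which is the observation behind \cite{MS}. We lower $H$ almost to zero along finitely many circles, on strips of width about $\log r$, and let the enclosed caps slip along them. This costs $O(r^2\log r)$ in mass. We then show that rotations of caps, alternated with M\"obius transformations, do as well in \eqref{eq-functional} as arbitrary diffeomorphisms. For the lower bounds in Theorem \ref{main2} we use Witten's method. Its usual weakness is that the spinor may be very small on the boundary, and we exclude this by a flux estimate together with the outer-minimising property.

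Section \ref{Sdefn} contains the definitions, and Section \ref{Sgluing} two tools for joining collars to each other and to an end. In Section \ref{Scaps} we study rotations of caps, and in Section \ref{Supper} we construct the extensions. The lower bounds are proved in Section \ref{Slower}. Section \ref{Sstatic} treats static extensions.

The lower bound in Theorem \ref{main1} is the only place where \cite{O} is used; Theorems \ref{main2} and \ref{main3} are independent of it. We do not determine $\mB$ for rates between (i) and (ii) of Theorem \ref{main2}. There our estimates only place it asymptotically between $\ma$ and $\mc$.

\section{Definitions and Facts}\label{Sdefn}

We write $\av f$ for the average of a function over $(\bS^2,g_*)$.

\subsection{Hyperbolic Bartnik mass}
Let $b=(1+s^2)^{-1}ds^2+s^2g_*$ be the metric of $\bH^3$, with static potentials $X_0=\sqrt{1+s^2}$ and $X_i=sx_i$. A complete, connected, orientable $3$-manifold $(M,\gamma)$ with compact boundary is \emph{asymptotically hyperbolic} if the complement of a compact set has a chart onto $\{s>s_0\}$ in which $\gamma-b=O(s^{-\tau})$ in $C^{2,\alpha}$ on unit balls, for some $\tau>3/2$, and $s(R(\gamma)+6)$ is integrable. The mass integrals of \cite{XW,CH} define a linear functional $p$ on the span of the potentials. We put $p_i=p(X_i)$, normalised so that $p_0=m$ for the AdS-Schwarzschild metric $(1+s^2-2m/s)^{-1}ds^2+s^2g_*$. The \emph{mass} $m(M,\gamma)$ is the infimum of $p_0$ as the chart is changed by isometries of $\bH^3$. If $p$ is future timelike, the infimum is attained and is the Lorentzian length of $p$.

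An \emph{admissible extension} of $(\S,g,H)$ is such a manifold with $R(\gamma)\ge-6$ whose boundary is isometric to $(\S,g)$, has mean curvature $H$ for the normal $\nu$ pointing into $M$, and has no more area than any surface enclosing it. The last condition implies
\begin{align}\label{eq-om}
|\S\cap U|\le|\pr U\setminus\S|
\end{align}
for every bounded, relatively open $U\subset M$ with piecewise smooth boundary. We define $\mB(\S,g,H)$ as the infimum of the mass over admissible extensions.

\begin{remark}\label{rem-defs}
The definition in \cite{CCM} instead forbids minimal surfaces enclosing the boundary. All extensions that we construct are foliated by mean convex spheres and so satisfy both conditions. Hence our upper bounds and Theorem \ref{main3} hold for either definition. The lower bounds use \eqref{eq-om}.
\end{remark}

\subsection{Large Bartnik data}\label{SS-large}
A \emph{large sequence} is a sequence of Bartnik data $(\bS^2,g_k,H_k)$ with
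\begin{align*}
g_k=r_k^2e^{2\phi_k}g_*,\qquad\omega_k=\veps_k\mu_k,
\end{align*}
such that
\begin{enumerate}
\item $r_k\to\infty$ and $\veps_kr_k^4\to\infty$,
\item $\phi_k\to\phi$ smoothly and $\mu_k\to\mu$ uniformly, where $\mu$ is smooth,
\item either $\veps_k\to0$, or $\veps_k\equiv1$ and $0<\mu<1$, and
\item the function $\varrho:=\mu e^{3\phi}$ satisfies $\av\varrho>|\av(\varrho x)|$.
\end{enumerate}
Condition (4) is automatic if $\mu>0$. The uniformising map depends continuously on the metric, so the data in Theorems \ref{main1} and \ref{main2} take this form after being pulled back by a convergent sequence of diffeomorphisms. The limits of $\mc/(\veps_kr_k^3)$ and, for $\mu>0$, of $\ma/(\veps_kr_k^3)$ are
\begin{align*}
\Mc=\frac12\sqrt{(\av\varrho)^2-|\av(\varrho x)|^2},\qquad\Ma=\frac12\big(\av\varrho^{2/3}\big)^{3/2}.
\end{align*}
We usually drop the index $k$ from $r_k$ and $\veps_k$. The letters $c$ and $C$ denote positive constants independent of $k$.

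As $\Phi$ ranges over the M\"obius group, $J_\Phi^{-1/2}$ ranges over all functions $a+\mathbf b\cdot x$ with $a>0$ and $a^2-|\mathbf b|^2=1$. Therefore
\begin{align}\label{eq-Mconf}
\Mc=\frac12\min\big\{\av\big(\varrho\,(a+\mathbf b\cdot x)\big):a>0,\ a^2-|\mathbf b|^2\ge1\big\}
=\frac12\min_{\Phi\text{ M\"obius}}\av\big(\varrho J_\Phi^{-1/2}\big).
\end{align}

\subsection{Collar extensions}
Let $G(t)$ be a smooth path of metrics on $\S$. Put $\theta=\frac12\tr_GG'$, the logarithmic derivative of the area form, and let $Q$ be the trace-free part of $\frac12G'$. In the metric $u^2dt^2+G(t)$, the level sets of $t$ have mean curvature $H=\theta/u$, and the scalar curvature is
\begin{align}\label{eq-scal}
R=2K-\frac{2\Delta u}{u}-\frac{2\pr_tH}{u}-\frac32H^2-\frac{|Q|^2}{u^2},
\end{align}
where $K$, $\Delta$ and norms refer to $G(t)$.

If $\theta>0$ we can prescribe $H$ freely. For a positive function $v$, the metric
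\begin{align*}
\gamma_v:=\tfrac14\theta^2v\,dt^2+G(t)
\end{align*}
has $H=2v^{-1/2}$, and \eqref{eq-scal} becomes $\frac\theta4(R(\gamma_v)+6)=\cR[v]$, where
\begin{align}\label{eq-R}
\begin{split}
\cR[v]&:=\frac{\pr_tv}{v^2}+\frac{3\theta}{2}\Big(1-\frac1v\Big)+\frac{\theta K-\Delta\theta}{2}-\frac{|Q|^2}{\theta v}-\frac\theta2L(v),\\
L(v)&:=\frac{\langle\nabla\theta,\nabla v\rangle}{\theta v}+\frac{\Delta v}{2v}-\frac{|\nabla v|^2}{4v^2}.
\end{split}
\end{align}
On an open set where $Q=0$, the Gaussian curvature evolves by
\begin{align}\label{eq-Kdot}
\pr_tK=-\theta K-\tfrac12\Delta\theta .
\end{align}

\section{Gluing along mean convex foliations}\label{Sgluing}

Throughout the paper, $\chi\colon\R\to[0,1]$ is the smooth function which vanishes on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and equals $\big(1+\exp(\frac1y-\frac1{1-y})\big)^{-1}$ for $0<y<1$. It satisfies $\chi'\ge\chi(1-\chi)$.

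The first lemma is a version of the familiar fact that a downward jump of the mean curvature can be smoothed.

\begin{lemma}[Gluing lemma]\label{lemma-glue}
Fix a path $G(t)$ with $\theta>0$. Let $v_1,v_2$ be smooth positive functions on $[t_0,t_1]\times\S$ with $\cR[v_i]\ge0$, and suppose that $v_1<v_2$ at $t_0$. Then there is a smooth $v>0$ with $\cR[v]\ge0$ which agrees with $v_1$ to infinite order at $t_0$ and equals $v_2$ near $t_1$.
\end{lemma}

\begin{proof}
For constant $a\in[0,1]$, the function $\cR[(1-a)v_1+av_2]$ is smooth in $(a,t,x)$ and non-negative for $a=0,1$. It is therefore at least $-Ca(1-a)$. Let $v=(1-\chi)v_1+\chi v_2$, with $\chi$ evaluated at $(t-t_0)/\tau$. Then
\begin{align*}
\cR[v]\ge\frac{\chi'}{\tau}\,\frac{v_2-v_1}{v^2}-C\chi(1-\chi),
\end{align*}
which is non-negative for small $\tau>0$.
\end{proof}

To pass from a round sphere to infinity we use Bartnik's quasi-spherical metrics \cite{B93}, in the hyperbolic form of \cite{WY,ST}. The mass bound is the analogue of one of Miao \cite{Miao}.

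\begin{lemma}[Round ends]\label{lemma-end}
Let $G(t)=s^2g_*$ with $s=s_0e^{(t-T)/2}$. For every smooth $v_T>0$ there is a solution of $\cR[v]=0$ on $[T,\infty)\times\bS^2$ with $v(T)=v_T$. The metric $\gamma_v$ is asymptotically hyperbolic, and
\begin{align*}
m(\gamma_v)\le\frac{s_0^3}{2}\Big(1+s_0^{-2}-\big(\av v_T^{-1/2}\big)^2\Big).
\end{align*}
\end{lemma}

\begin{proof}
Put $f=v^{-1/2}$ and define $y$ by $f^2=1+s^{-2}-2ys^{-3}$. Then
\begin{align*}
\gamma_v=(1+s^2-2y/s)^{-1}ds^2+s^2g_*.
\end{align*}
In the variable $\tau=-s^{-2}$, the equation reads $4\pr_\tau y=f\dv_*(f^{-3}\nabla_*y)$. By the maximum principle $y$ stays in its initial range, so $f$ stays between two positive constants. The equation is thus uniformly parabolic on the finite interval $[-s_0^{-2},0]$, and $y$ exists and converges smoothly as $s\to\infty$ (see \cite[Theorem 2.1]{WY}). Hence $\gamma_v$ is asymptotically hyperbolic with $p_0=\lim\av y$.

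The equation can also be written as
\begin{align*}
\pr_tf=\frac{3+s^{-2}}{4f}-\frac{3f}{4}-\frac14\Delta\frac1f .
\end{align*}
By Jensen's inequality, $\bar f=\av f$ satisfies $4\bar f\bar f'\ge3+s^{-2}-3\bar f^2$. This says that $\frac12s^3(1+s^{-2}-\bar f^2)$ is non-increasing. Its limit is $p_0$, because $\bar f^2=\av f^2+O(s^{-6})$.
\end{proof}

\section{Rearrangement by rotating caps}\label{Scaps}

A \emph{cap rotation} is a map of $\bS^2$ which rotates a round disc about its centre and fixes every point outside it. Let $\mathrm{Aut}$ be the group of invertible area-preserving measurable maps of $\bS^2$, modulo null sets. It is a topological group for convergence in measure.

\begin{lemma}\label{lemma-dense}
Cap rotations generate a dense subgroup of $\mathrm{Aut}$.
\end{lemma}

\begin{proof}
Let $\mathscr G$ be the closure of this subgroup. Composing cap rotations with a common centre $a$, we can rotate each point $x$ about $a$ through an angle which is any step function of $a\cdot x$. Hence $\mathscr G$ contains the Hamiltonian flow of every smooth function of $a\cdot x$. The smooth functions whose flows lie in $\mathscr G$ form a vector space, by the Trotter product formula, and this space is closed under $C^2$ limits. It contains the functions $(a\cdot x)^n$, which span the polynomials, so it contains every smooth function. Approximating time-dependent Hamiltonians by ones that are piecewise constant in time, we see that $\mathscr G$ contains all Hamiltonian diffeomorphisms.

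The density of these is classical, and we recall the argument. Let $F\in\mathrm{Aut}$ and let $A_j$ be the open faces of a fine triangulation. Choose finitely many disjoint closed discs, each labelled by some $j$, so that the discs labelled $j$ approximate $F^{-1}A_j$ in measure and have total area less than $|A_j|$. Choose disjoint smooth closed discs of the same areas inside $A_j$. By the disc theorem and Moser's argument, a Hamiltonian diffeomorphism takes each disc to its partner. Outside a set of small measure, it sends $x$ to the face containing $F(x)$.
\end{proof}

\begin{prop}\label{prop-caps}
Let $\varrho>0$ be continuous. As $\Phi$ ranges over the finite compositions of cap rotations and M\"obius transformations,
\begin{align*}
\inf_\Phi\,\av\big(\varrho J_\Phi^{-1/2}\big)=\big(\av\varrho^{2/3}\big)^{3/2}.
\end{align*}
\end{prop}

\begin{proof}
Write $\cE(\Phi)=\av(\varrho J_\Phi^{-1/2})$ and let $I$ be the infimum. The function $\varrho_\Phi:=(\varrho J_\Phi^{-3/2})\circ\Phi^{-1}$ satisfies
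\begin{align*}
\av\varrho_\Phi=\cE(\Phi),\qquad\av\varrho_\Phi^{2/3}=\av\varrho^{2/3}.
\end{align*}
H\"older's inequality gives $I\ge(\av\varrho^{2/3})^{3/2}$. For the converse we show that $\varrho_\Phi$ is almost constant when $\Phi$ almost minimises. The idea is that otherwise we could sort its large values into one hemisphere and then gain by a M\"obius transformation.

Fix $\Phi$ and put $\kappa=(\cE(\Phi)^2-I^2)^{1/2}$. Let $F$ be a composition of cap rotations and let $\Psi$ be a M\"obius transformation with $J_\Psi^{-1/2}=\cosh\beta+x_3\sinh\beta$. Then
\begin{align*}
I\le\cE(\Psi\circ F\circ\Phi)=\cE(\Phi)\cosh\beta+\av\big(\varrho_\Phi\cdot(x_3\circ F)\big)\sinh\beta .
\end{align*}
Minimising over $\beta$ yields
\begin{align}\label{eq-kappa}
\big|\av\big(\varrho_\Phi\cdot(x_3\circ F)\big)\big|\le\kappa .
\end{align}
By Lemma \ref{lemma-dense}, this holds for every $F\in\mathrm{Aut}$.

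Let $a$ be a median of $\varrho_\Phi$, and choose a set $A$ of area $2\pi$ with $\{\varrho_\Phi>a\}\subset A\subset\{\varrho_\Phi\ge a\}$. Let $F\in\mathrm{Aut}$ map $A$ onto the upper hemisphere. The map $\iota$ which preserves longitude and replaces $x_3$ by $\operatorname{sign}(x_3)-x_3$ belongs to $\mathrm{Aut}$. The function $x_3\circ F+x_3\circ\iota\circ F$ equals $1$ on $A$ and $-1$ off $A$. Applying \eqref{eq-kappa} to $F$ and to $\iota\circ F$ therefore gives $\av|\varrho_\Phi-a|\le2\kappa$. It follows that
\begin{align*}
I\le a+2\kappa,\qquad a^{2/3}\le\av\varrho^{2/3}+(2\kappa)^{2/3}.
\end{align*}
We conclude by letting $\kappa\to0$ along a minimising sequence.
\end{proof}

\section{Extensions with almost minimal strips}\label{Supper}

\begin{thm}\label{thm-ext}
Let $(\bS^2,g_k,H_k)$ be a large sequence, and suppose that either
\begin{enumerate}[(a)]
\item $m>\Mc$, or
\item $\mu>0$, $\veps_kr_k/\log r_k\to\infty$ and $m>\Ma$.
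\end{enumerate}
Then for all large $k$ there is an asymptotically hyperbolic manifold $(M,\gamma)$ with $R(\gamma)\ge-6$ such that
\begin{enumerate}[(i)]
\item $\pr M$ has metric $g_k$ and mean curvature $H_k$,
\item $m(M,\gamma)\le m\,\veps_kr_k^3$, and
\item $M\cong[0,\infty)\times\bS^2$ is foliated by mean convex spheres.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq-Mconf} in case (a) and Proposition \ref{prop-caps} in case (b), there is a composition $\Phi$ of M\"obius transformations and $n$ cap rotations with
\begin{align}\label{eq-choice}
\tfrac12\av\big(\varrho J_\Phi^{-1/2}\big)<m,
\end{align}
where $n=0$ in case (a). After $\Phi$, we will fix a small $\delta>0$ and then large numbers $T$, $N$ and $A$, in this order and independently of $k$. The strips will have width
\begin{align*}
\ell:=A\,r^{-1}\log r
\end{align*}
on the unit sphere.

\medskip\noindent\emph{Step 1: The path of metrics.}
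Consider a cap rotation through the angle $\alpha$, and let $d$ be the signed distance to the boundary of the cap, positive inside. For $0\le a\le1$, the corresponding \emph{twist} rotates $x$ about the centre of the cap through the angle $a\alpha\chi(d(x)/\ell)$. It is a diffeomorphism which preserves area and $d$. On $\{|d|>\ell\}$ it is a local isometry, and for $a=1$ it agrees there with the cap rotation.

We define
\begin{align*}
G(t)=r^2e^{t+2\beta(t)\phi_k}\,\Phi_t^*g_*,\qquad t\ge0,
\end{align*}
as follows. First $\beta$ decreases from $1$ to $0$, while $\Phi_t$ is the identity. Then the factors of $\Phi$ are switched on one after another, by composition on the left. A M\"obius factor is switched on along a path of M\"obius transformations, and a cap rotation is replaced by its path of twists. Each stage is constant near its end points. We run the stages slowly enough that $\frac12\le\theta\le\frac32$; as twists preserve area, this can be done independently of $k$. We take $T$ so large that all stages are finished before $t=T-1$, and that $(\max|\mu|+2\delta)e^{-3T/4}\le\delta$.

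Let $d_j(x)$ be the signed distance from $\Phi_t(x)$ to the boundary of the $j$-th cap, at any time during the $j$-th twist. Put
\begin{align*}
\Omega=\bigcup_{j=1}^n\{|d_j|\le\ell\},\qquad\Omega'=\bigcup_{j=1}^n\{|d_j|\le3\ell\}.
\end{align*}
For $0\le t\le T+1$ and large $k$ the following hold, with constants independent of $A$.
\begin{enumerate}[(P1)]
\item The Jacobians $J_{\Phi_t}$ are bounded above and below by positive constants depending only on the factors of $\Phi$ and their paths. Hence $\Omega'$ has $g_*$-area $O(\ell)$. Off $\Omega$ we have $\Phi_T=\Phi$.
\item Everywhere, $r|\nabla\theta|+r^2|\Delta\theta|+r^2|K|+r^3|\nabla K|+r^4|\Delta K|+|\pr_tK|\le C$ and $|Q|\le C/\ell$. Indeed, after the first stage $G(t)$ is round, and $\theta\circ\Phi_t^{-1}$ is a smooth function independent of $k$.
\item Off $\Omega$, the map $\Phi_t$ is locally a M\"obius transformation from a fixed compact set. So there $Q=0$ and $G(t)=r^2e^{2\psi}g_*$, where $\psi$ and its derivatives are bounded. The derivatives of $d_j$ are bounded on $\{|d_j|\le3\ell\}\setminus\Omega$.
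\item The $C^3$ norms of $\Phi_t$ and $\Phi_t^{-1}$ are bounded by a fixed power of $r$, since $\ell\ge1/r$.
\end{enumerate}

\medskip\noindent\emph{Step 2: The mean curvature.}
Away from the strips, the level sets will have approximately the mass aspect
\begin{align*}
\bar\omega:=\veps\Big(\mu+\delta+\frac{\delta t}{T}\Big)\exp\Big(-\frac32\int_0^t\theta\Big).
\end{align*}
It satisfies
\begin{align}\label{eq-slack}
\varsigma:=\pr_t\bar\omega+\tfrac32\theta\bar\omega\ge c\,\veps .
\end{align}
Let $v_0=(1+K-\bar\omega)^{-1}$. This lies between two positive constants; when $\veps\equiv1$, we take $\delta$ with $\mu+3\delta<1$ for this purpose. We set $v=v_0+B$, where $B=0$ in case (a), while in case (b)
\begin{align*}
B=r^{(N+3)\eta-3},\qquad\eta=1-\prod_{j=1}^n\Big(1-\chi\big(3-|d_j|/\ell\big)\Big).
\end{align*}
Thus $B$ does not depend on $t$, equals $r^N$ near $\Omega$, and equals $r^{-3}$ off $\Omega'$. We claim that $\cR[v]>0$ on $[0,T+1]\times\bS^2$ for large $k$.

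On $\Omega$ we have $v\ge r^N$, and the derivatives of $v$ are those of $v_0$. By (P2) and (P4), the quantities $|\pr_tv_0|$, $|\nabla v_0|$, $|\Delta v_0|$ and $|Q|^2$ are at most $r^{N_0}$, for some $N_0$ independent of $N$ and $A$. Take $N=N_0+1$. Then \eqref{eq-R} gives $\cR[v]=\frac32\theta+o(1)>0$ on $\Omega$.

Off $\Omega$ we may use \eqref{eq-Kdot}. Put $y=B/v\in[0,1)$, so that $v_0/v=1-y$, and put $w=\frac32\theta\bar\omega-\theta K-\frac12\Delta\theta$. Then
\begin{align*}
\frac{\pr_tv_0}{v_0^2}=\varsigma-w,\qquad\frac{3\theta}{2}\Big(1-\frac1{v_0}\Big)+\frac{\theta K-\Delta\theta}{2}=w,
\end{align*}
and so \eqref{eq-R} becomes
\begin{align}\label{eq-Roff}
\cR[v]=(1-y)^2\varsigma+y(2-y)w+\frac{3\theta}{2v_0}\,y-\frac\theta2L(v).
\end{align}
The second term is at least $-Cr^{-2}y$, because $y=0$ in case (a) and $\bar\omega>0$ in case (b). By (P2) and (P3),
\begin{align*}
r|\nabla v_0|+r^2|\Delta v_0|\le C(\veps+r^{-2}),\qquad|\nabla\eta|^2+|\Delta\eta|\le C(A\log r)^{-2}.
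\end{align*}
The latter gives $|\nabla B|+|\Delta B|\le CB/A$. Hence $L(v)\le C(\veps+r^{-2})r^{-2}+Cy/A$. Together with \eqref{eq-slack} and \eqref{eq-Roff}, this shows
\begin{align*}
\cR[v]\ge c\,\veps(1-y)^2+\Big(c-\frac CA-\frac{C}{r^2}\Big)y-C(\veps r^{-2}+r^{-4}).
\end{align*}
Fix $A$ large. The first two terms then add up to at least $c\,\veps$, and the last is $o(\veps)$ because $\veps r^4\to\infty$. This proves the claim.

\medskip\noindent\emph{Step 3: The boundary.}
For large $k$ we have $\bar\omega(0)>\omega_k$, that is, $v(0)>4/H_k^2$. If $\Lambda$ is a large constant, depending on $k$, the function $v_1=4/H_k^2+\Lambda t$ satisfies $\cR[v_1]>0$ for small $t$. By Lemma \ref{lemma-glue} we may modify $v$ near $t=0$ so that the boundary has mean curvature exactly $H_k$.

\medskip\noindent\emph{Step 4: The end.}
For $t\ge T$, the map $\Phi_T$ identifies $G(t)$ with the path in Lemma \ref{lemma-end}, with $s_0=re^{T/2}$. Apply that lemma with initial value slightly larger than $v(T)$, and join the solution to $v$ by Lemma \ref{lemma-glue}. We obtain a smooth extension satisfying (i) and (iii). Put $f_0=(1+s_0^{-2})^{1/2}$, and let $\bar f$ be the $G(T)$-average of $v(T)^{-1/2}$. Up to an error as small as we please, the mass is at most
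\begin{align*}
\tfrac12s_0^3(f_0^2-\bar f^2)\le s_0^3f_0(f_0-\bar f).
\end{align*}
At $t=T$ we have $|\bar\omega|\le\delta$, and hence
\begin{align*}
2f_0\big(f_0-v_0^{-1/2}\big)=2f_0\Big(f_0-\sqrt{f_0^2-\bar\omega}\Big)\le\bar\omega+\bar\omega^2\le\bar\omega+\delta|\bar\omega| .
\end{align*}
In case (b), replacing $v_0$ by $v$ changes the average of $v_0^{-1/2}$ by $O(\ell+r^{-3})$, by (P1). This is $o(\veps)$ by hypothesis. Finally, $\bar\omega(T)=\veps(\mu+2\delta)\big(e^{2\phi_k-T}/J_{\Phi_T}\big)^{3/2}$, and $G(T)$-averages carry the weight $J_{\Phi_T}$. Therefore
\begin{align*}
\frac{m(M,\gamma)}{\veps r^3}\le\frac12\av\Big(\big(\mu+2\delta+\delta|\mu+2\delta|\big)e^{3\phi_k}J_{\Phi_T}^{-1/2}\Big)+o(1).
\end{align*}
By (P1), the right-hand side is at most $\frac12\av(\varrho J_\Phi^{-1/2})+C\delta+o(1)$, with $C$ independent of $\delta$ and $T$. By \eqref{eq-choice}, (ii) holds if $\delta$ was chosen small enough.
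\end{proof}

\begin{coro}\label{coro-upper}
Every large sequence satisfies $\limsup\mB/(\veps_kr_k^3)\le\Mc$. If $\mu>0$ and $\veps_kr_k/\log r_k\to\infty$, then $\limsup\mB/(\veps_kr_k^3)\le\Ma$.
\end{coro}

\section{Extensions with outer-minimising boundary}\label{Slower}

We now bound the mass of an arbitrary admissible extension from below.

\subsection{Witten spinors}
Let $(M,\gamma)$ be an admissible extension, with any spin structure. We use the spinorial method of \cite{XW,CH} with a spectral boundary condition, as in Herzlich \cite{He}.

Let $\Gamma(X)$ be $i$ times Clifford multiplication by $X$. It is Hermitian, and $\Gamma(X)^2=|X|^2$. Put
\begin{align*}
\hn_X=\nabla_X-\tfrac12\Gamma(X),\qquad\cD=\sum_j\Gamma(e_j)\hn_{e_j}=\sum_j\Gamma(e_j)\nabla_{e_j}-\tfrac32 .
\end{align*}
A spinor $\psi$ defines a vector field $Z_\psi$ by $\langle Z_\psi,X\rangle=\langle\Gamma(X)\psi,\psi\rangle$, and
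\begin{align}\label{eq-Z}
\begin{gathered}
|Z_\psi|\le|\psi|^2,\qquad\big|\nabla|\psi|^2-Z_\psi\big|\le2|\psi||\hn\psi|,\\
\dv Z_\psi=3|\psi|^2+2\re\langle\cD\psi,\psi\rangle .
\end{gathered}
\end{align}
The $\hn$-parallel spinors $\psi_\infty$ of $\bH^3$ are its Killing spinors. Their squared norms are exactly the non-negative multiples of the potentials $X_0+\sum n_iX_i$ with $|n|=1$.

The intrinsic Dirac operator $D$ of $\S$ anticommutes with $\Gamma(\nu)$, and we choose its sign so that
\begin{align*}
\hn_\nu-\Gamma(\nu)\cD=\cA-\tfrac12H,\qquad\cA:=D+\Gamma(\nu).
\end{align*}
We have $\cA^2=1+D^2$ and $\cA\Gamma(\nu)+\Gamma(\nu)\cA=2$. Let $\mathcal H^\pm$ be the positive and negative spectral subspaces of $\cA$. Evaluating the last identity on pairs of eigenspinors gives
\begin{align}\label{eq-chiral}
\int_\S\langle\Gamma(\nu)\psi,\psi\rangle=\pm\int_\S\langle|\cA|^{-1}\psi,\psi\rangle\qquad\text{for }\psi\in\mathcal H^\pm .
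\end{align}
We also define the quadratic form
\begin{align*}
q(\psi):=\int_\S\big\langle\big(|\cA|-\tfrac12H\big)\psi,\psi\big\rangle ,
\end{align*}
which depends only on the Bartnik data.

\begin{lemma}\label{lemma-witten}
For every Killing spinor $\psi_\infty$ there is a smooth solution of $\cD\psi=0$ with $\psi|_\S\in\mathcal H^+$ and $|\psi-\psi_\infty|\to0$ at infinity. It satisfies
\begin{align}\label{eq-witten}
4\pi\,p(|\psi_\infty|^2)\ge\int_M|\hn\psi|^2+q(\psi).
\end{align}
\end{lemma}

\begin{proof}
The boundary condition is of Atiyah--Patodi--Singer type, hence elliptic \cite{BB}. For an $H^1$ spinor $\xi$ satisfying it, \eqref{eq-Z} gives
\begin{align*}
3\int_M|\xi|^2+\int_\S\langle\Gamma(\nu)\xi,\xi\rangle=-2\re\int_M\langle\cD\xi,\xi\rangle .
\end{align*}
By \eqref{eq-chiral}, $\|\cD\xi\|_{L^2}\ge\frac32\|\xi\|_{L^2}$. The adjoint is $\cD^*=-\cD-3$ with the condition $\Gamma(\nu)\xi\in\mathcal H^-$. For it, the same identity holds with the sign of the boundary term reversed, and \eqref{eq-chiral} gives the same estimate. As $M$ is complete with bounded scalar curvature, both operators have their domains in $H^1$. So $\cD$ is onto $L^2$.

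Transplant $\psi_\infty$ to the end of $M$ and cut it off. Then $\cD\psi_\infty=O(s^{1/2-\tau})$ is in $L^2$. Solve $\cD\xi=-\cD\psi_\infty$ and put $\psi=\psi_\infty+\xi$. Interior estimates on unit balls give $|\xi|\to0$. Witten's identity \cite{CH} reads
\begin{align*}
4\pi\,p(|\psi_\infty|^2)=\int_M\Big(|\hn\psi|^2+\frac{R+6}{4}|\psi|^2\Big)+\int_\S\big\langle\big(\cA-\tfrac12H\big)\psi,\psi\big\rangle,
\end{align*}
and $\cA=|\cA|$ on $\mathcal H^+$.
\end{proof}

Let $\mathcal P$ be the twistor operator of $\S$, so that $D^2=K+2\mathcal P^*\mathcal P$. Let $\Pi$ be the $L^2$ projection onto $\ker\mathcal P$, and let $\Pi^\perp=1-\Pi$. The operator $\mathcal P$ is conformally covariant. On the round sphere, its kernel in each chirality consists of the holomorphic (or antiholomorphic) sections of a line bundle of degree one. For a large sequence it follows that $\mathcal P^*\mathcal P\ge cr^{-2}\Pi^\perp$, and that every $\psi\in\ker\mathcal P$ has
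\begin{align}\label{eq-twistor}
|\psi|^2=re^{\phi_k}(a+\mathbf b\cdot x),\qquad a\ge|\mathbf b| .
\end{align}
Below, $\|\cdot\|$ denotes the norm of $L^2(\S,g_k)$.

\begin{lemma}\label{lemma-q}
For a large sequence and large $k$, every spinor on $\S$ satisfies
\begin{align}\label{eq-q1}
q(\psi)\ge\frac12\int_\S\omega_k|\psi|^2+cr^{-2}\|\Pi^\perp\psi\|^2-Cr^{-4}\|\psi\|^2 .
\end{align}
If $\mu>0$ or $\veps r^2\to0$, then moreover
\begin{align}\label{eq-q2}
q(\psi)\ge c\,\veps\|\psi\|^2+cr^{-2}\|\Pi^\perp\psi\|^2,
\end{align}
and $p$ is future timelike for every admissible extension.
\end{lemma}

\begin{proof}
We have $\cA^2\ge1+Y$, where $Y=K+2cr^{-2}\Pi^\perp$ has norm $O(r^{-2})$. The square root is operator monotone, so
\begin{align*}
|\cA|\ge(1+Y)^{1/2}\ge1+\tfrac12Y-Cr^{-4}.
\end{align*}
On the other hand, $\frac12H=(1+K-\omega_k)^{1/2}\le1+\frac12(K-\omega_k)$. This proves \eqref{eq-q1}.

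Since $r^{-4}=o(\veps)$, \eqref{eq-q2} follows at once if $\mu>0$. In general, \eqref{eq-twistor} and condition (4) of Section \ref{SS-large} give $\int\mu_k|\Pi\psi|^2\ge c\|\Pi\psi\|^2$. Hence $\int\mu_k|\psi|^2\ge c\|\psi\|^2-C\|\Pi^\perp\psi\|^2$, and the last term can be absorbed if $\veps r^2\to0$.

Finally, if the right-hand side of \eqref{eq-witten} vanishes, then $\psi$ is $\hn$-parallel and zero on $\S$, so $\psi_\infty=0$. Thus $p_0+\sum n_ip_i>0$ for all unit vectors $n$.
\end{proof}

\subsection{The case $\veps_k\to0$}

\begin{thm}\label{thm-lower}
Let $(\bS^2,g_k,H_k)$ be a large sequence with $\veps_k\to0$, and let $m_k$ be the mass of any admissible extension of its $k$-th term.
\begin{enumerate}[(i)]
\item If $\veps_kr_k^2\to0$, then $\liminf m_k/(\veps_kr_k^3)\ge\Mc$.
\item If $\mu>0$, then $\liminf m_k/(\veps_kr_k^3)\ge\Ma$.
\end{enumerate}
\end{thm}

\begin{proof}
Passing to a subsequence, we may assume that $m_k/(\veps r^3)$ converges to a finite limit. Choose a chart with $p_0=m_k$, and two Killing spinors whose squared norms add up to $X_0$. Let $\psi_1,\psi_2$ be the solutions given by Lemma \ref{lemma-witten}, and set
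\begin{align*}
V=|\psi_1|^2+|\psi_2|^2,\qquad Z=Z_{\psi_1}+Z_{\psi_2},\qquad F^2=|\hn\psi_1|^2+|\hn\psi_2|^2 .
\end{align*}
Then $V/X_0\to1$ at infinity, and by \eqref{eq-Z}
\begin{align}\label{eq-VZ}
|Z|\le V,\qquad|\nabla V-Z|\le2V^{1/2}F,\qquad\dv Z=3V .
\end{align}
From \eqref{eq-witten} and \eqref{eq-q2} we obtain
\begin{align}\label{eq-apriori}
\int_MF^2+\sum_iq(\psi_i)\le C\veps r^3,\qquad\int_\S V\le Cr^3,\qquad\sum_i\|\Pi^\perp\psi_i\|^2\le C\veps r^5 .
\end{align}
Then \eqref{eq-q1} gives
\begin{align}\label{eq-mV}
\frac{m_k}{\veps r^3}\ge\frac{1}{8\pi r^3}\int_\S\mu V-o(1).
\end{align}
It remains to show that $V$ is not too small on $\S$.

\medskip\noindent\emph{Step 1: A flux estimate.}
Fix $\delta>0$, and let $\lambda=\delta r$ and $W=V+\lambda$. By \eqref{eq-VZ} and Young's inequality,
\begin{align*}
\dv\frac{Z}{W^3}\ge\frac{3\lambda V-6V^{3/2}F}{W^4}\ge\frac{3\lambda V}{2W^4}-\frac{6V^2F^2}{\lambda W^4}\ge\frac{3\lambda V}{2W^4}-\frac{6F^2}{\lambda^3}.
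\end{align*}
As $|Z|W^{-3}\le V^{-2}$, the flux of this field through large coordinate spheres is at most $4\pi$ in the limit. The divergence theorem and \eqref{eq-apriori} yield
\begin{align*}
\int_\S\frac{\langle Z,\nu\rangle}{W^3}+\frac{3\lambda}{2}\int_M\frac{V}{W^4}\le4\pi+o(1).
\end{align*}
The function $V-\langle Z,\nu\rangle$ is non-negative. By \eqref{eq-chiral} and $1-|\cA|^{-1}\le|\cA|-1$,
\begin{align*}
\int_\S\big(V-\langle Z,\nu\rangle\big)\le\sum_iq(\psi_i)+\int_\S\big(\tfrac12H_k-1\big)V=o(r^3),
\end{align*}
because $H_k\to2$. Therefore
\begin{align}\label{eq-flux}
\int_\S\frac{V}{(V+\delta r)^3}+\frac{3\lambda}{2}\int_M\frac{V}{W^4}\le4\pi+o(1).
\end{align}

\medskip\noindent\emph{Step 2: The outer-minimising property.}
The volume term in \eqref{eq-flux} shows that $\int_{\{V\le2\lambda\}}V\le C\lambda^3$ for large $k$, with $C$ independent of $\delta$. The sublevel sets of $V$ are bounded. For almost every $l\in(\lambda,2\lambda)$, we may apply \eqref{eq-om} to $\{V<l\}$ and get $|\S\cap\{V<\lambda\}|\le|\{V=l\}|$. By the coarea formula and \eqref{eq-VZ},
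\begin{align*}
\lambda\,|\S\cap\{V<\lambda\}|\le\int_{\{V\le2\lambda\}}|\nabla V|\le\int_{\{V\le2\lambda\}}(2V+F^2)\le C\lambda^3+o(r^3).
\end{align*}
Thus, for every fixed $\delta>0$,
\begin{align}\label{eq-small}
|\S\cap\{V<\delta r\}|\le\big(C\delta^2+o(1)\big)r^2 .
\end{align}

\medskip\noindent\emph{Step 3: Proof of (i).}
Here $\|\Pi^\perp\psi_i\|^2=o(r^3)$ by \eqref{eq-apriori}. By \eqref{eq-twistor} and $\int_\S V\le Cr^3$, a subsequence of $V/r$ converges in $L^1(\bS^2,g_*)$ and almost everywhere to $e^\phi(a+\mathbf b\cdot x)$, where $a\ge|\mathbf b|$. By \eqref{eq-small}, $a\neq0$. Letting first $k\to\infty$ and then $\delta\to0$ in \eqref{eq-flux}, we find
\begin{align*}
\frac{4\pi}{a^2-|\mathbf b|^2}=\int_{\bS^2}\frac{d\sigma_*}{(a+\mathbf b\cdot x)^2}\le4\pi .
\end{align*}
So $a^2-|\mathbf b|^2\ge1$. The right-hand side of \eqref{eq-mV} tends to $\frac12\av(\varrho\,(a+\mathbf b\cdot x))$, which is at least $\Mc$ by \eqref{eq-Mconf}.

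\medskip\noindent\emph{Step 4: Proof of (ii).}
Let $\S'=\S\cap\{V\ge\sqrt\delta\,r\}$. By \eqref{eq-small}, its complement has area at most $(C\delta+o(1))r^2$. By \eqref{eq-flux}, $\int_{\S'}V^{-2}\le(1+\sqrt\delta)^3(4\pi+o(1))$. H\"older's inequality gives
\begin{align*}
\int_\S\mu V\ge\Big(\int_{\S'}\mu^{2/3}\Big)^{3/2}\Big(\int_{\S'}V^{-2}\Big)^{-1/2}.
\end{align*}
We insert this in \eqref{eq-mV}, let $k\to\infty$, and then let $\delta\to0$. Since $r^{-2}\int_\S\mu^{2/3}\to4\pi\av\varrho^{2/3}$, the resulting bound is $\Ma$.
\end{proof}

Together with Corollary \ref{coro-upper}, this gives Theorem \ref{main2} in the following form.

\begin{coro}\label{coro-small}
Let $(\bS^2,g_k,H_k)$ be a large sequence with $\veps_k\to0$. If $\veps_kr_k^2\to0$, then $\mB/(\veps_kr_k^3)\to\Mc$. If $\mu>0$ and $\veps_kr_k/\log r_k\to\infty$, then $\mB/(\veps_kr_k^3)\to\Ma$.
\end{coro}

\begin{coro}\label{coro-exhaust}
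Suppose that $\gamma=\sinh^{-2}z\,(dz^2+g_z)$ near infinity, where $g_z=g_*+\frac13z^3h+O(z^4)$ is smooth up to $z=0$, and that the mass vector is future timelike. Then the hyperbolic Bartnik mass of the sphere $\{z=z_0\}$ tends to $m(M,\gamma)$ as $z_0\to0$.
\end{coro}

\begin{proof}
These spheres have $H=2\cosh z-\frac12z^3\tr h+O(z^4)$ and $K=\sinh^2z+O(z^5)$, so $\omega=\frac12z^3\tr h+O(z^4)$. Any sequence of them tending to infinity is a large sequence with $\veps=r^{-3}$, $\phi=0$ and $\mu=\frac12\tr h$. The mass vector is $\frac1{16\pi}\int\tr h\,(1,x)\,d\sigma_*$ by \cite{XW,CH}, and its length is $\Mc$.
\end{proof}

\subsection{The case $\veps_k\equiv1$}
Here we place a horizon inside the surface and use the Penrose inequality.

\begin{thm}[{\cite[time-symmetric time-component inequality]{O}}]\label{thm-penrose}
Let $(M,\gamma)$ be asymptotically hyperbolic with $R(\gamma)\ge-6$ and with minimal boundary. Let $4\pi a^2$ be the infimum of the areas of surfaces enclosing the boundary. Then $p_0\ge\frac12(a+a^3)$ in every chart.
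\end{thm}

By a \emph{horizon fill-in} of $(\S,g,H)$ we mean a compact, connected, orientable manifold with $R>-6$ whose boundary has two parts. One is $(\S,g)$, with outward mean curvature greater than $H$. The other, the \emph{horizon}, is minimal and has least area among the surfaces enclosing it.

\begin{lemma}\label{lemma-fill}
If $(\S,g,H)$ has a horizon fill-in with horizon area $4\pi a^2$, then $\mB(\S,g,H)\ge\frac12(a+a^3)$.
\end{lemma}

\begin{proof}
Attach an admissible extension $(M,\gamma)$ to the fill-in. By \eqref{eq-om}, intersecting a region with the fill-in does not increase its perimeter. So the horizon still has least area among the surfaces enclosing it.

We now smooth the corner. Let $\zeta\ge0$ have compact support in $M$ and be positive on $\S$. Solve $(3-\Delta)h=\zeta$ with $h=0$ on $\S$ and at infinity. Then $h\ge0$, and $h=O(s^{-\tau'})$ with derivatives for all $\tau'<3$. For $u=1+th$ with $t>0$,
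\begin{align*}
R(u^4\gamma)+6=u^{-4}(R(\gamma)+6)+8t\zeta u^{-5}+6u^{-5}\big(u^5-5u+4\big).
\end{align*}
This is non-negative, positive near $\S$, and integrable against $s$. The value of $p_0$ and the mean curvature of $\S$ change by $O(t)$. For small $t$, both sides of the corner thus have $R>-6$, and the mean curvature drops strictly across it. By \cite[Theorem 5]{BMN}, the corner can be smoothed keeping $R>-6$ near $\S$, and the metrics constructed there are arbitrarily close to the glued one in $C^0$. We apply Theorem \ref{thm-penrose} and pass to the limit.
\end{proof}

\begin{coro}\label{coro-fixed}
Every large sequence with $\veps_k\equiv1$ satisfies $\mB/r_k^3\to\Ma$.
\end{coro}

\begin{proof}
The upper bound is Corollary \ref{coro-upper}. For the lower bound, let $\mu'=\mu-\delta>0$ and choose $\kappa\in(0,1)$ with $\kappa^2(1-\mu')>1-\mu$. Define a smooth function $U>0$ by $\mu'\cosh^2U=1$. On $[0,1]\times\bS^2$, consider the metric
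\begin{align*}
\Big(\frac{2U}{3\kappa}\Big)^2dt^2+\big(\mu'\cosh^2(Ut)\big)^{2/3}g_k .
\end{align*}
Its level sets have $H=2\kappa\tanh(Ut)$, and \eqref{eq-scal} gives $R=-6\kappa^2+O(r^{-2})$. The surface $t=0$ is minimal, and projection onto it does not increase area. The surface $t=1$ has metric $g_k$ and $H^2/4=\kappa^2(1-\mu')$, while $H_k^2/4\to1-\mu$. For large $k$ this is therefore a horizon fill-in, with horizon area $\int(\mu')^{2/3}d\sigma_{g_k}$. We apply Lemma \ref{lemma-fill} and let $\delta\to0$.
\end{proof}

Theorem \ref{main1} is the case $\mu=1-H^2/4$.

\begin{remark}\label{rem-inner}
The supremum of $\frac12(a+a^3)$ over horizon fill-ins is a hyperbolic version of Bray's inner mass \cite{Bray}. We have shown that its ratio to $\mB$ tends to $1$ when $\veps_k\equiv1$. Over each point, the fill-in above is a planar AdS black hole. Related constructions are used by Bousso, Nomura and Remmen \cite{BNR} to compute the outer entropy, which J.~Wang \cite{JW} identified with the inner mass.
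\end{remark}

\section{Static extensions that do not minimise mass}\label{Sstatic}

We call $(M,\gamma)$ \emph{static vacuum} if $-V^2dt^2+\gamma$ is an Einstein metric with Einstein constant $-3$ for some function $V>0$ on $M$.

We use the following theorem of Fefferman and Graham \cite[Chapter 4]{FG}; see also Kichenassamy \cite{K}. Let $h_0$ be a real-analytic Lorentzian metric on a $3$-manifold, and let $h_3$ be a real-analytic, trace-free and divergence-free symmetric $2$-tensor. Then there is a unique power series $h(z)=\sum h_jz^j$ with these two coefficients for which $z^{-2}(dz^2+h(z))$ is Einstein with constant $-3$, and it converges to a real-analytic tensor near $\{z=0\}$.

\begin{thm}\label{thm-static}
Let $\mu$ be a positive polynomial on $\bS^2$ with $\av(\mu x)=0$. There are static vacuum asymptotically hyperbolic manifolds $(M_k,\gamma_k)$ of positive mass such that
\begin{enumerate}[(i)]
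\item the sectional curvatures of $\gamma_k$ tend uniformly to $-1$,
\item $M_k$ is foliated from its boundary by spheres whose principal curvatures tend uniformly to $1$,
\item after rescaling, the boundary metrics tend smoothly to $g_*$, and
\item the boundary data satisfy
\begin{align*}
\lim_{k\to\infty}\frac{\mB(\pr M_k)}{m(M_k,\gamma_k)}=\frac{(\av\mu^{2/3})^{3/2}}{\av\mu}.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Expand $\mu=\sum_lY_l$ in spherical harmonics, where $Y_1=0$. Let
\begin{align*}
S=\sum_{l\ge2}\frac{2}{l(l+1)-2}\Big(\nabla^2Y_l-\frac12(\Delta Y_l)g_*\Big).
\end{align*}
Then $\dv S=-d\mu$. Hence $\Theta=2\mu\,dt^2+\mu g_*+S$ is trace-free and divergence-free for $h_0=-dt^2+g_*$. For $N\in\R$, consider the solution with $h_3=\frac13N\Theta$. By uniqueness it is invariant under translation and reflection of $t$, so its slice $t=0$ is static vacuum. For $N=0$ this slice is $\bH^3$.

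We need to know how the domain of convergence depends on $N$. In the recursion for the coefficients, $h_j$ is a sum of products of earlier coefficients and their covariant derivatives, with indices adding up to at most $j$. Therefore $h_j=\sum_{3i\le j}N^ih_{j,i}$, where the $h_{j,i}$ are tensor fields with polynomial components on $\bS^2$. For each $N$ there is an integer $n$ such that $|h_j|\le n^j$ for all $j\ge1$, on the $\frac1n$-neighbourhood of $\bS^2$ in the complex quadric. The set of $N$ for which a given $n$ works is closed. By Baire's theorem, one $n$ works on an interval. A polynomial of degree at most $j$ which is bounded by $n^j$ on a fixed interval has coefficients bounded by $C^j$. Thus $|h_{j,i}|\le C^j$, and
\begin{align*}
h(z)=\sum_{3i\le j}h_{j,i}\,z^{j-3i}\zeta^i,\qquad\zeta:=Nz^3,
\end{align*}
is a single analytic function of $(x,z,\zeta)$ for $|z|,|\zeta|\le c$. Its spatial part is
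\begin{align*}
\mathbf g(z,\zeta)=\big(1-\tfrac14z^2\big)^2g_*+\zeta\Big(\tfrac13(\mu g_*+S)+O(|z|+|\zeta|)\Big).
\end{align*}

Now let $r_k=k$, $\veps_k=k^{-1/2}$ and $N=\veps_kr_k^3$. Let $M_k=\{0<z\le1/r_k\}$, with the metric $\gamma_k=z^{-2}(dz^2+\mathbf g(z,Nz^3))$. On $M_k$ we have $0<\zeta\le\veps_k$, so $\gamma_k$ is defined and static vacuum for large $k$. The derivative $z\,d/dz$ acts on $\mathbf g$ as $z\pr_z+3\zeta\pr_\zeta$. Hence $\gamma_k$ is uniformly close to the hyperbolic metric in every $C^j$ norm, and (i)--(iii) follow. As in Corollary \ref{coro-exhaust}, the mass vector is $\frac12N(\av\mu,0)$.

The level sets of $z$ have $K=z^2K(\mathbf g)$ and $H=2-\frac12\tr_{\mathbf g}(z\pr_z+3\zeta\pr_\zeta)\mathbf g$. So $\omega$ is analytic in $(z,\zeta)$. It vanishes for $\zeta=0$, where the level sets are round spheres in $\bH^3$, and
\begin{align*}
\omega=\zeta\big(\mu+O(|z|+|\zeta|)\big).
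\end{align*}
The boundaries $\pr M_k$ thus form a large sequence with $\phi=0$ and the given $r_k$, $\veps_k$ and $\mu$. Corollary \ref{coro-small} now gives (iv).
\end{proof}

The limit in (iv) is less than $1$ whenever $\mu$ is not constant. For $\mu=x_3^{2n}+a$, it tends to $(2n+1)(1+4n/3)^{-3/2}$ as $a\to0^+$, and this tends to zero as $n\to\infty$. This proves Theorem \ref{main3}.

\begin{thebibliography}{99}

\bibitem{AH} Z.~An and L.-H.~Huang, \emph{Strict stability of the ADM mass and static vacuum extensions}, arXiv:2609.28101 (2026).

\bibitem{AJ} M.~T.~Anderson and J.~L.~Jauregui, \emph{Embeddings, immersions and the Bartnik quasi-local mass conjectures}, Ann. Henri Poincar\'e \textbf{20} (2019).

\bibitem{BB} C.~B\"ar and W.~Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surv. Differ. Geom. \textbf{17} (2012).

\bibitem{B89} R.~Bartnik, \emph{New definition of quasilocal mass}, Phys. Rev. Lett. \textbf{62} (1989).

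\bibitem{B93} R.~Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993).

\bibitem{B02} R.~Bartnik, \emph{Mass and 3-metrics of non-negative scalar curvature}, Proceedings of the ICM, Vol.~II, Beijing, 2002.

\bibitem{BNR} R.~Bousso, Y.~Nomura and G.~N.~Remmen, \emph{Outer entropy and quasilocal energy}, Phys. Rev. D \textbf{99} (2019).

\bibitem{Bray} H.~L.~Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001).

\bibitem{BMN} S.~Brendle, F.~C.~Marques and A.~Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. \textbf{185} (2011).

\bibitem{CCM} A.~J.~Cabrera Pacheco, C.~Cederbaum and S.~McCormick, \emph{Asymptotically hyperbolic extensions and an analogue of the Bartnik mass}, J. Geom. Phys. \textbf{132} (2018), arXiv:1802.03331.

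\bibitem{CCMM} A.~J.~Cabrera Pacheco, C.~Cederbaum, S.~McCormick and P.~Miao, \emph{Asymptotically flat extensions of CMC Bartnik data}, Classical Quantum Gravity \textbf{34} (2017).

\bibitem{CH} P.~T.~Chru\'sciel and M.~Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. \textbf{212} (2003).

\bibitem{FG} C.~Fefferman and C.~R.~Graham, \emph{The ambient metric}, Ann. of Math. Stud. 178, Princeton University Press, 2012.

\bibitem{He} M.~Herzlich, \emph{A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds}, Comm. Math. Phys. \textbf{188} (1997).

\bibitem{HI} G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001).

\bibitem{K} S.~Kichenassamy, \emph{On a conjecture of Fefferman and Graham}, Adv. Math. \textbf{184} (2004).

\bibitem{KT} K.-K.~Kwong and L.-F.~Tam, \emph{Limit of quasilocal mass integrals in asymptotically hyperbolic manifolds}, Proc. Amer. Math. Soc. \textbf{141} (2013).

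\bibitem{MS} C.~Mantoulidis and R.~Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity \textbf{32} (2015).

\bibitem{Miao} P.~Miao, \emph{On a localized Riemannian Penrose inequality}, Comm. Math. Phys. \textbf{292} (2009).

\bibitem{MWX} P.~Miao, Y.~Wang and N.~Xie, \emph{On Hawking mass and Bartnik mass of CMC surfaces}, Math. Res. Lett. \textbf{27} (2020).

\bibitem{Neves} A.~Neves, \emph{Insufficient convergence of inverse mean curvature flow on asymptotically hyperbolic manifolds}, J. Differential Geom. \textbf{84} (2010).

\bibitem{O} OpenAI, \emph{The Penrose inequality for maximal asymptotically hyperbolic initial data}, preprint, 5 October 2026, github.com/openai/math.

\bibitem{ST} Y.~Shi and L.-F.~Tam, \emph{Rigidity of compact manifolds and positivity of quasi-local mass}, Classical Quantum Gravity \textbf{24} (2007).

\bibitem{JW} J.~Wang, \emph{Outer entropy = Bartnik--Bray inner mass, and the gravitational ant conjecture}, arXiv:2007.00030 (2020).

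\bibitem{WY} M.-T.~Wang and S.-T.~Yau, \emph{A generalization of Liu--Yau's quasi-local mass}, Comm. Anal. Geom. \textbf{15} (2007).

\bibitem{XW} X.~Wang, \emph{The mass of asymptotically hyperbolic manifolds}, J. Differential Geom. \textbf{57} (2001).

\end{thebibliography}

\end{document}
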